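\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\bI}{\mathbf I}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\Ima}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Elastic Scattering From Anisotropic Media:\\ A Short Solvability Proof and a Counterexample to Uniqueness}
\author{Claude}
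\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a time-harmonic elastic wave that meets a penetrable body with bounded measurable stiffness and density in a homogeneous isotropic background, in two or three dimensions. Bao, Hu, Sun and Yin state that this problem has exactly one weak solution. Under their hypotheses we give a short proof that a solution always exists, that it is unique outside the body, and that any two solutions differ by an element of a finite-dimensional space of trapped modes. No Dirichlet-to-Neumann map is used, and one argument covers both dimensions. The rest of their statement, uniqueness inside the body, is false in this generality: we construct a trapped mode in both dimensions. Full uniqueness does hold outside a discrete set of frequencies, and at every frequency for absorbing or homogeneous bodies.

\vspace{.2in}\noindent{\bf Keywords:} Linear elasticity, anisotropic media, volume potential, Fredholm alternative, unique continuation, trapped modes.
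\end{abstract}

\section{Introduction}

The scattering of elastic waves by a penetrable inclusion is a basic model in seismology and nondestructive testing. Its solvability is usually studied on a ball, with a Dirichlet-to-Neumann (DtN) map standing in for the exterior. This is the route taken by Bao, Hu, Sun and Yin \cite{BHSY}, whose Theorem 2.1 asserts existence and uniqueness for every bounded, uniformly elliptic stiffness tensor. They expand the DtN map in vector harmonics and determine the high-order asymptotics of its matrix coefficients, separately in $\R^2$ and $\R^3$. Volume integral equations offer another route. We refer to \cite{Hahner} for a variable density and, as the closest earlier work, to Bonnet \cite{Bonnet}, who treats anisotropic tensors that vary smoothly inside the body and also admits anisotropic backgrounds.

The first part of this paper gives a short proof under the hypotheses of \cite{BHSY}. Let $\cL$ and $\cL_0$ be the time-harmonic operators with and without the body, and let $G$ be the outgoing inverse of $\cL_0$. For a large constant $\kappa$ we write
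\[
\cL G=(\cL+\kappa)(\cL_0+\kappa)^{-1}+(\cL-\cL_0)\big(G-(\cL_0+\kappa)^{-1}\big).
\]
On sources supported in the body, the first term is invertible by the Lax--Milgram lemma and the second is compact. The kernel is then found from the Rellich lemma for the \emph{scalar} Helmholtz equation. We need no exterior boundary value problem, traction operator, vector harmonics or singular integral estimate, and Korn's inequality enters only on $\R^N$, where it is an integration by parts. The comparison with an imaginary wave number is an idea of Kirsch \cite{Kirsch}, who used it for scalar anisotropic media. That incident waves are orthogonal to trapped modes, so that existence survives a loss of uniqueness, is familiar from diffraction gratings; see \cite{EH}.

The second part explains why we do not prove \cite[Theorem 2.1]{BHSY} word for word: \emph{its assertion of uniqueness inside the body is false}. The proof there shows that a solution with no incident wave vanishes outside a ball, and concludes that it also vanishes inside. This step requires unique continuation. For scalar equations with rough coefficients in three dimensions, unique continuation fails by the examples of Pli\'s \cite{Plis} and Miller \cite{Miller}. Filonov \cite{Filonov} found a compactly supported eigenfunction, whose consequences for acoustic scattering are developed in \cite{CF}. For anisotropic elasticity with rough coefficients the question is described as open in \cite{KSS}. We construct a compactly supported elastic wave in $\R^2$ and in $\R^3$, borrowing from Pli\'s and Miller the device of passing a decaying solution on to ever higher frequencies. Our tensor is only bounded and measurable, so the example does not decide the question for smooth tensors.

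Section \ref{sec:2} states the corrected theorem and contains its whole proof. Section \ref{sec:3} gives the counterexample. It is independent of that proof and serves to show that the correction is necessary.

\section{Solvability of the direct scattering problem}\label{sec:2}

\subsection{Mathematical formulation}

Let $N\in\{2,3\}$ and $\om>0$. The body $\Om\subset\R^N$ is a bounded Lipschitz open set whose exterior $\Om^c:=\R^N\setminus\ov\Om$ is connected. The stiffness tensor $\cC=(C_{ijkl})$ is real, with $C_{ijkl}=C_{klij}=C_{jikl}$, and the density satisfies $\real\rho>0$, $\Ima\rho\ge0$. In $\Om^c$ the density is a constant $\rho_0>0$ and $\cC$ is the isotropic tensor $\cC_0$ with Lam\'e constants $\mu>0$, $N\lambda+2\mu>0$. The hypotheses of \cite{BHSY} are as follows, with $X_R:=(H^1(B_R))^N$.
\begin{itemize}
\item[(A1)] $\Om$ lies in the ball $B_R=\{|x|<R\}$, and the incident wave $u^{in}\in X_R$ solves the background equation in $B_R$.
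\item[(A2)] There is $c_0>0$ such that $(\cC(x):E):E\ge c_0|E|^2$ for all $x\in\Om$ and all real symmetric matrices $E$.
\item[(A3)] $\cC$ and $\rho$ are bounded and measurable.
\end{itemize}
The requirement $u^{in}\in X_R$ is implicit in \cite{BHSY}, where the total field is sought in $X_R$.

We write $H^s$ for $(H^s(\R^N))^N$ and $\la\cdot,\cdot\ra$ for the \emph{bilinear} duality pairing. With $\epsilon(u)=\frac12(\nabla u+\nabla u^\top)$, define $\cL u=-\nabla\cdot(\cC:\nabla u)-\om^2\rho u$ by
\[
\la\cL u,v\ra=\int_{\R^N}\big[(\cC:\epsilon(u)):\epsilon(v)-\om^2\rho\,u\cdot v\big]\,dx .
\]
This expression is symmetric in $u,v\in H^1_{loc}$ when one of them has compact support. Let $\cL_0$ be the same operator with coefficients $\cC_0,\rho_0$, and put
\[
V:=\cL-\cL_0,\qquad Y:=\{f\in H^{-1}:\ \supp f\subset\ov\Om\}.
\]
Since $\la Vu,v\ra$ is an integral over $\Om$, the operator $V$ is bounded from $X_R$ to the closed subspace $Y$ of $H^{-1}$.

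Set $\gamma=\rho_0\om^2$, $k_p^2=\gamma/(\lambda+2\mu)$ and $k_s^2=\gamma/\mu$. Wherever $\cL_0u=0$, the fields $u_p:=-k_p^{-2}\grad\divv u$ and $u_s:=u-u_p$ solve $(\Delta+k_\alpha^2)u_\alpha=0$, $\alpha=p,s$. We call $u$ \emph{radiating} if $\cL_0u=0$ outside some ball and the Kupradze condition
\[
r^{\frac{N-1}2}\big(\partial_ru_\alpha-ik_\alpha u_\alpha\big)\to0\quad\text{as } r=|x|\to\infty,\qquad\alpha=p,s,
\]
holds uniformly in direction. The scattering problem asks for the total field $u=u^{in}+u^{sc}\in X_R$, where
\begin{equation}\label{problem}
u^{sc}\in H^1_{loc}\ \text{ is radiating},\qquad \cL u^{sc}=-Vu^{in}\quad\text{in }\R^N .
\end{equation}
This is the weak form of $\cL(u^{in}+u^{sc})=0$, transmission conditions included. The space of \emph{trapped modes} is
\[
\cN:=\{v\in H^1:\ \cL v=0,\ \supp v\subset\ov\Om\}\subset (H^1_0(B_R))^N .
\]

\begin{theorem}\label{main}
Assume (A1)--(A3).
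\begin{description}
\item[(i)] Problem \eqref{problem} has a solution.
\item[(ii)] The space $\cN$ is finite-dimensional, and the solutions form a coset of $\cN$. Thus $u^{sc}$ is always unique in $\Om^c$, and $u$ is unique in $X_R$ if and only if $\cN=\{0\}$.
\item[(iii)] We have $\cN=\{0\}$ in each of the following cases:
(a) $\om$ avoids a certain set without finite accumulation points, determined by $\cC$ and $\rho$;
(b) $\Ima\rho>0$ a.e.\ in $\Om$;
(c) $\Om$ is a finite union of domains with disjoint closures, on each of which $\cC$ and $\rho$ are constant.
\end{description}
\end{theorem}

Case (c) is the setting of the inverse problem in \cite[Section 3]{BHSY}.

\subsection{Reduction to an equation for the source}

Let $\Phi_k$ be the outgoing fundamental solution of $-\Delta-k^2$, that is, $\frac i4H^{(1)}_0(k|x|)$ for $N=2$ and $e^{ik|x|}/(4\pi|x|)$ for $N=3$. Kupradze's fundamental tensor of $\cL_0$ and its volume potential are
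\begin{equation}\label{Pi}
\Pi=\gamma^{-1}\big[(k_s^2\,\bI+\nabla\nabla^\top)\Phi_{k_s}-\nabla\nabla^\top\Phi_{k_p}\big],\qquad Gf:=\Pi*f .
\end{equation}
We shall use interior regularity for the constant-coefficient elliptic operator $\cL_0$: a distribution $z$ with $\cL_0z\in H^s_{loc}$ belongs to $H^{s+2}_{loc}$. The two properties of $G$ that we need are proved in Section \ref{sec:G}.

\begin{lemma}\label{lem:G}
Let $f\in Y$.
\begin{description}
\item[(i)] $Gf$ is the only radiating solution of $\cL_0u=f$, and $G:Y\to H^1_{loc}$ is continuous.
\item[(ii)] $\Ima\la\ov f,Gf\ra\ge0$. If equality holds, then $Gf=0$ in $\Om^c$.
\end{description}
\end{lemma}

If $u^{sc}$ solves \eqref{problem}, then $f:=\cL_0u^{sc}=-V(u^{in}+u^{sc})$ lies in $Y$, so $u^{sc}=Gf$. Hence \eqref{problem} is equivalent to
\begin{equation}\label{source}
Tf=-Vu^{in},\qquad T:=\cL G=I+VG:\ Y\to Y .
\end{equation}

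\begin{theorem}\label{fredholm}
$T$ is the sum of an isomorphism of $Y$ and a compact operator. In particular, it is Fredholm of index zero.
\end{theorem}

\begin{proof}
Put $\kappa=1+\om^2\|\rho\|_{L^\infty(\R^N)}$, $A=\cL+\kappa$ and $A_0=\cL_0+\kappa$. Both $\cC$ and $\cC_0$ are uniformly positive on symmetric matrices, and
$2\|\epsilon(u)\|_{L^2}^2=\|\nabla u\|_{L^2}^2+\|\divv u\|_{L^2}^2$ for $u\in H^1$. By the Lax--Milgram lemma, $A$ and $A_0$ are isomorphisms from $H^1$ onto $H^{-1}$. Since $A-A_0=V$,
\[
T=AA_0^{-1}+V(G-A_0^{-1}).
\]
The operator $AA_0^{-1}=I+VA_0^{-1}$ and its inverse $A_0A^{-1}=I-VA^{-1}$ both map $Y$ into itself, because $V$ takes values in $Y$. So the first term is an isomorphism of $Y$. For the second, note that
\[
\cL_0(G-A_0^{-1})f=\kappa A_0^{-1}f\in H^1 .
\]
By interior regularity and the closed graph theorem, $G-A_0^{-1}$ is bounded from $Y$ to $(H^3(B_R))^N$, and hence compact from $Y$ to $X_R$.
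\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
(ii) Let $v$ be a radiating solution of $\cL v=0$. Then $v=Gf$ with $f=-Vv\in Y$. As $\cC$ is real and symmetric,
\begin{equation}\label{energy}
0\le\Ima\la\ov f,Gf\ra=\Ima\la Vv,\ov v\ra=-\om^2\int_\Om(\Ima\rho)\,|v|^2\,dx\le0 .
\end{equation}
Lemma \ref{lem:G} (ii) gives $v\in\cN$. Conversely, every element of $\cN$ is a radiating solution of $\cL v=0$. Thus $G$ maps $\ker T$ bijectively onto $\cN$, and $d:=\dim\cN=\dim\ker T$ is finite. Together with (i), this proves (ii).

(i) Let $Y_0=\{g\in Y:\la g,v\ra=0\text{ for all }v\in\cN\}$. For $0\ne v\in\cN$ we have $\ov v\in Y$ and $\la\ov v,v\ra>0$, so $Y_0$ has codimension $d$ in $Y$. It contains the range of $T$, since $\la Tf,v\ra=\la\cL v,Gf\ra=0$ for $v\in\cN$. By Theorem \ref{fredholm} that range also has codimension $d$, so it equals $Y_0$. Now extend $u^{in}$ to an element of $H^1$. For $v\in\cN\subset(H^1_0(B_R))^N$, assumption (A1) gives
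\[
\la Vu^{in},v\ra=\la\cL v,u^{in}\ra-\la\cL_0u^{in},v\ra=0 .
\]
Hence $Vu^{in}\in Y_0$, and \eqref{source} is solvable.

(iii) Let $v\in\cN$. By \eqref{energy}, $(\Ima\rho)v=0$, which settles (b). It follows also that $-\nabla\cdot(\cC:\nabla v)=\om^2(\real\rho)v$ with $v\in(H_0^1(B_R))^N$. If $v\neq0$, then $\om^{-2}$ is a nonzero eigenvalue of the compact solution operator of this Dirichlet problem. This gives (a). In case (c), let $v_j$ be the part of $v$ supported in the closure of the $j$th domain. Since $v_j$ and $\nabla v_j$ vanish a.e.\ outside that domain, $v_j$ solves an elliptic system with constant coefficients in all of $\R^N$. Its Fourier transform therefore vanishes for large $|\xi|$ and, being analytic, vanishes identically. \hfill$\Box$

\subsection{Properties of the volume potential}\label{sec:G}

We use the following classical facts on the scalar Helmholtz equation \cite[Chapters 2 and 3]{CK}. Here $\hat g(\xi)=\la g,e^{-i\xi\cdot x}\ra$.
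\begin{itemize}
\item[(H1)] An entire solution that satisfies the Sommerfeld condition is zero.
\item[(H2)] For a compactly supported distribution $g$, the potential $\Phi_k*g$ satisfies the Sommerfeld condition, and its far-field pattern is a nonzero constant times $\hat g(k\theta)$, $\theta\in\mathbb S^{N-1}$. If this pattern is zero, then $\Phi_k*g$ vanishes on the unbounded component of $\R^N\setminus\supp g$ (Rellich's lemma and analyticity).
\item[(H3)] $\Ima\Phi_k(x)=c_Nk^{N-2}\int_{\mathbb S^{N-1}}e^{ik\theta\cdot x}\,d\theta$, where $c_2=1/(8\pi)$ and $c_3=1/(16\pi^2)$.
\end{itemize}

\noindent{\bf Proof of Lemma \ref{lem:G}.}
(i) By \eqref{Pi},
\begin{equation}\label{split}
Gf=\Phi_{k_p}*f_p+\Phi_{k_s}*f_s,\qquad f_p:=-\gamma^{-1}\grad\divv f,\quad f_s:=\gamma^{-1}k_s^2f-f_p .
\end{equation}
In $\Om^c$ the first term is a gradient, the second is divergence-free, and they solve the Helmholtz equations with wave numbers $k_p$ and $k_s$. They are therefore $(Gf)_p$ and $(Gf)_s$, and $Gf$ is radiating by (H2). If $z$ is radiating and $\cL_0z=0$ in $\R^N$, then $z_p=z_s=0$ by (H1), which proves uniqueness. Continuity follows from $\cL_0Gf=f$, interior regularity and the closed graph theorem.

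(ii) Let $P_p=\theta\theta^\top$ and $P_s=\bI-\theta\theta^\top$. Inserting (H3) into \eqref{Pi} gives
\[
\Ima\Pi(x)=\frac{c_N}{\gamma}\sum_{\alpha=p,s}k_\alpha^N\int_{\mathbb S^{N-1}}P_\alpha\,e^{ik_\alpha\theta\cdot x}\,d\theta .
\]
The kernel $\real\Pi$ is real, even and symmetric, so its contribution to $\la\ov f,Gf\ra$ is real. Hence
\[
\Ima\la\ov f,Gf\ra=\frac{c_N}{\gamma}\sum_{\alpha=p,s}k_\alpha^N\int_{\mathbb S^{N-1}}\big|P_\alpha\hat f(k_\alpha\theta)\big|^2\,d\theta\ \ge0 .
\]
This holds first for smooth compactly supported $f$, and then for $f\in Y$ by mollification, since the continuity in (i) holds for sources in any fixed compact set. If the sum is zero, then
$\hat f_\alpha(k_\alpha\theta)=\gamma^{-1}k_\alpha^2P_\alpha\hat f(k_\alpha\theta)=0$ for $\alpha=p,s$ and all $\theta$. By (H2), both terms in \eqref{split} vanish in the connected set $\Om^c$. \hfill$\Box$

\section{Non-uniqueness inside the body}\label{sec:3}

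\subsection{Construction of a trapped mode}

\begin{theorem}\label{counter}
Let $N\in\{2,3\}$, and let $\Om\ne\emptyset$, $\om$ and the background medium be given. There is a stiffness tensor satisfying (A2) and (A3) for which, with $\rho\equiv\rho_0$, the space $\cN$ contains a nonzero real $C^1$ field with compact support in $\Om$.
\end{theorem}

Such a field can be added to any solution. It also solves the homogeneous DtN formulation of \cite{BHSY}, since it vanishes near $\partial B_R$.

We construct the displacement and the stress first, and the tensor afterwards. Given a real function $w$, a real symmetric matrix field $\tau$ in the plane and a constant $K>0$, define
\begin{equation}\label{ansatz}
v=\nabla\cdot\tau,\qquad \sigma=K\,\cD w-\tau,\qquad M=\sum_{j=0}^2\big(|\nabla^jw|+|\nabla^j\tau|\big),
\end{equation}
where $\cD w:=\nabla^2w-(\Delta w)\bI$. The Airy stress $\cD w$ is divergence-free, so
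\begin{equation}\label{equil}
\nabla\cdot\sigma+v=0,\qquad |v|+|\epsilon(v)|+|\sigma|\le CM
\end{equation}
hold automatically. What has to be arranged is the inequality
\begin{equation}\label{positive}
\sigma:\epsilon(v)\ge c\,M^2\qquad\text{with a constant }c>0 .
\end{equation}
The next lemma, proved in Section \ref{sec:strip}, achieves this on a strip. We denote planar coordinates by $(x,y)$.

\begin{lemma}\label{lem:strip}
There are $K,\ell>0$ and a smooth pair $(w,\tau)\not\equiv0$ on $\R\times(-3\ell,3\ell)$, $2\pi$-periodic in $x$, such that \eqref{positive} holds and $M\to0$ uniformly as $|y|\to3\ell$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{counter}.}
{\it Step 1: two dimensions.} For a large integer $n$, wrap the strip onto an annulus by
\[
(x,y)\mapsto(n+y)\big(\cos(x/n),\sin(x/n)\big).
\]
Transfer $w$ as a scalar, and use the entries of $\tau$ as components in the polar frame $(e_\theta,e_r)$. This is consistent by periodicity. The derivatives along the frame are $(1+y/n)^{-1}\partial_x$ and $\partial_y$, and the first and second derivatives of the frame are $O(1/n)$. Hence the frame components of $\nabla^jw$ and $\nabla^j\tau$, $j\le2$, differ from their values on the strip by $O(M/n)$. Define $v,\sigma,M$ on the annulus by \eqref{ansatz}. For large $n$, inequality \eqref{positive} persists with a smaller $c$. Since $M\to0$ at the boundary, the extensions of $w$ and $\tau$ by zero are $C^2$ on $\R^2$. We obtain $v\in C^1$ and $\sigma\in C^0$ with compact support that satisfy \eqref{equil}, in the sense of distributions, and \eqref{positive}. In particular $v\not\equiv0$.

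{\it Step 2: three dimensions.} Use cylindrical coordinates $(r,\theta,z)$ and translate the planar fields into the half-plane $\{(r,z):r>r_0\}$. Let $\tilde v$ and $\tilde\sigma$ be the axisymmetric fields whose $(e_r,e_z)$-components are $v/r$ and $\sigma/r$ and whose other components vanish. For a test field $\psi$, the $(e_r,e_z)$-block of $\epsilon(\psi)$ is the planar strain of $(\psi_r,\psi_z)$ at fixed $\theta$. As the volume element is $r\,dr\,dz\,d\theta$, the planar equation yields $\nabla\cdot\tilde\sigma+\tilde v=0$. Moreover,
\[
\epsilon(\tilde v)=r^{-1}\big(\epsilon(v)+O(M/r)\big).
\]
For large $r_0$, the fields $\tilde v,\tilde\sigma$ thus satisfy \eqref{equil} and \eqref{positive} with $M/r$ in place of $M$. We drop the tildes.

{\it Step 3: the tensor.} On the open set $U=\{M>0\}$ put $e=\epsilon(v)$ and define, for symmetric $E$,
\[
\cC_*:E=\frac{\sigma:E}{\sigma:e}\,\sigma+E-\frac{e:E}{|e|^2}\,e ,
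\]
with $\cC_*$ acting as zero on skew matrices. (This is the BFGS update of the identity, known from optimization.) The tensor has the required symmetries, it is bounded by \eqref{equil} and \eqref{positive}, and $\cC_*:e=\sigma$. Write $E=be+E'$ with $E':e=0$. Then
\[
(\cC_*:E):E=\frac{(\sigma:E)^2}{\sigma:e}+|E'|^2,\qquad
|be|=\frac{|e|\,|\sigma:E-\sigma:E'|}{\sigma:e}\le C\Big(\frac{|\sigma:E|}{M}+|E'|\Big).
\]
Since $\sigma:e\le CM^2$, the tensor $\cC_*$ is uniformly positive. Outside $U$ both $\sigma$ and $e$ vanish.

Finally choose $x_0\in\Om$ and $h>0$ with $x_0+h\ov U\subset\Om$. Let $\cC=\gamma h^2\,\cC_*((\cdot-x_0)/h)$ on $x_0+hU$ and $\cC=\cC_0$ elsewhere. By \eqref{equil}, the field $v((\cdot-x_0)/h)$ belongs to $\cN$. \hfill$\Box$

\subsection{Construction on a strip}\label{sec:strip}

We now prove Lemma \ref{lem:strip}. Put $t=y/\ell$. All profiles below are smooth functions of $t$ on a compact interval and do not depend on $\ell$. Up to an error $O(\ell^{-1}e^{-\ell\varphi})$, the first two $y$-derivatives of $a(t)e^{-\ell\varphi(t)}$ are obtained by replacing $\partial_y$ with $-\varphi'(t)$.

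\medskip
{\it Step 1: doubling the frequency.} Let $0\le t\le1$ and fix $\alpha\in\{\frac13,-1\}$. Choose a convex function $\varphi_1$ with $\varphi_1(t)=t/2$ near $0$ and $\varphi_1(\frac12)=1$. Let $\varphi_2(t)=t+\frac12$ and $r_j=\varphi_j'/j$. By convexity,
\[
r_1\ge r_2=\tfrac12,\qquad r_1(\tfrac12)\ge2,\qquad
\varphi_1<\varphi_2\ \text{ on }[0,\tfrac12),\qquad \varphi_1>\varphi_2\ \text{ on }(\tfrac12,1].
\]
Let $\alpha_2\equiv\alpha$. Since $r_1\ne r_2$ at $t=\frac12$, we can choose $\alpha_1(t)$, equal to $\alpha$ near $0$, so that
\[
\beta:=r_1^2+r_2^2-(\alpha_1-\alpha_2)(r_1^2-r_2^2)\quad\text{vanishes at }t=\tfrac12 .
\]
Take cut-off functions $0\le\eta_j\le1$ such that $\eta_1=1$ on $[0,\frac23]$, $\eta_1=0$ near $1$, $\eta_2=0$ near $0$, and $\eta_2=1$ on $[\frac13,1]$. Define
\[
w_j=\eta_je^{-\ell\varphi_j}\cos jx,\qquad w=w_1+w_2,\qquad\tau=\sum_{j=1}^2\diag(\alpha_j,1-\alpha_j)\,w_j .
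\]
Put $m=e^{-\ell\varphi_1}+e^{-\ell\varphi_2}$ and $a_j=j^2\eta_je^{-\ell\varphi_j}/m$. Then $M\le Cm$, with $C$ independent of $\ell\ge1$, and up to errors $O(1/\ell)$,
\begin{align*}
\frac{\cD w}{m}&=\sum_{j=1}^2a_j\begin{bmatrix}-r_j^2\cos jx& r_j\sin jx\\ r_j\sin jx&\cos jx\end{bmatrix},\\
\frac{\epsilon(v)}{m}&=\sum_{j=1}^2a_j\begin{bmatrix}-\alpha_j\cos jx&\frac12r_j\sin jx\\ \frac12r_j\sin jx&(1-\alpha_j)r_j^2\cos jx\end{bmatrix}.
\end{align*}
With $b_j=a_jr_j$, multiplication gives
\[
\frac{\cD w:\epsilon(v)}{m^2}=b_1^2+b_2^2+2b_1b_2\sin x\sin2x+\beta a_1a_2\cos x\cos2x+O(1/\ell).
\]
The cut-off of the larger exponential equals $1$, so $\max(b_1,b_2)\ge\frac14$. Also $|\sin x\sin2x|\le4/(3\sqrt3)<\frac45$. The first three terms therefore add up to at least $\frac1{80}$. The fourth is at most $4|\beta|e^{-\ell|\varphi_1-\varphi_2|}$ in modulus. It tends to zero uniformly as $\ell\to\infty$, because $\beta$ vanishes at the only point where $\varphi_1=\varphi_2$. Hence there are $\ell_0\ge1$ and $c_1>0$ such that, for both values of $\alpha$ and all $\ell\ge\ell_0$,
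\begin{equation}\label{airy}
\cD w:\epsilon(v)\ge c_1M^2 .
\end{equation}

{\it Step 2: iteration.} Let $q=e^{-3\ell/2}$, so that $4q<1$. Near both ends of the layer $0\le y\le\ell$ we have $\tau=\diag(\alpha,1-\alpha)w$, and
\[
w=e^{-y/2}\cos x\quad\text{near }y=0,\qquad w=q\,e^{-(y-\ell)}\cos2x\quad\text{near }y=\ell .
\]
Put $y_n=2\ell(1-2^{-n})$. On $y_n\le y\le y_{n+1}$, $n\ge0$, use the rescaled pair
\[
q^n\,(w,\tau)\big(2^nx,\,2^n(y-y_n)\big).
\]
Consecutive formulas agree near their common boundary, so they define a smooth pair for $0\le y<2\ell$. In the $n$th layer, second derivatives are multiplied by $(4q)^n$ and lower derivatives by smaller factors. Thus \eqref{airy} holds throughout, and $M\to0$ uniformly as $y\to2\ell$. Since $|\tau:\epsilon(v)|\le CM^2$ with an absolute constant, we can now fix $K\ge2$, independent of $\ell\ge\ell_0$, such that \eqref{positive} holds for $0\le y<2\ell$.

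\medskip
{\it Step 3: the middle layer.} For $-1\le t\le1$ choose $\varphi_0$ such that $s:=\varphi_0'$ takes values in $[-\frac12,\frac12]$ and equals $\pm\frac12$ near $t=\pm1$. With $a=e^{-\ell\varphi_0}$, define
\begin{align*}
w&=-4s(1+s)\,a\cos x,\\
\tau&=-4a\cos x\begin{bmatrix}s^2&0\\0&s\end{bmatrix}+(1-4s^2)\,a\begin{bmatrix}-(1+s)\cos x&\sin x\\ \sin x&0\end{bmatrix}.
\end{align*}
Then $M\le Ca$. Up to errors $O(a/\ell)$ we have $v=a(\sin x,\cos x)^\top$ and
\begin{align*}
\epsilon(v)&=a\begin{bmatrix}\cos x&-\frac{1+s}2\sin x\\-\frac{1+s}2\sin x&-s\cos x\end{bmatrix},\\
\cD w&=4s(1+s)\,a\begin{bmatrix}s^2\cos x&-s\sin x\\-s\sin x&-\cos x\end{bmatrix}.
\end{align*}
Since $K\ge2$ and $|s|\le\frac12$, it follows that
\[
\frac{\sigma:\epsilon(v)}{a^2}=(1+s)\big[4Ks^2(1+s)+1-4s^2\big]+O(K/\ell)\ \ge\ \frac12-O(K/\ell).
\]
As $K$ is already fixed, we can choose $\ell\ge\ell_0$ so large that \eqref{positive} holds for $|y|\le\ell$.

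Near $y=\pm\ell$, the function $w$ is a nonzero multiple of $e^{-|y|/2}\cos x$, and $\tau=\diag(\alpha,1-\alpha)w$. Here $\alpha=\frac13$ at $y=\ell$ and $\alpha=-1$ at $y=-\ell$. On $\ell\le|y|<3\ell$ we attach the matching multiples of the pairs from Step 2, evaluated at $(x,|y|-\ell)$. Inequality \eqref{positive} is homogeneous in $(w,\tau)$ and invariant under Euclidean isometries, and reflection in the $x$-axis leaves diagonal tensors unchanged. Hence \eqref{positive} holds on the whole strip. This proves Lemma \ref{lem:strip}. \hfill$\Box$

\end{document}
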